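\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{introthm}{Theorem \ref{homog}$'$}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }

\begin{document}

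\title[Invariant connections on compact principal bundles]
{Invariant connections on compact principal bundles:
a short proof of the Witte--Zimmer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected, semisimple Lie group with no compact factors, acting
ergodically by translations on a homogeneous space $\Lambda\bs H$ of finite
volume. Witte and Zimmer proved that if the action lifts to a principal bundle
with compact structure group, and preserves a connection there, then the ergodic
components of the lift are homogeneous spaces too. We give a short proof that
makes no use of curvature. The lifts of elements of $\Lie h$ that generate
finite-dimensional $G$-modules form a Lie algebra, and the invariant measure
forces this algebra to be finite dimensional. We also recover the extension to
double-coset spaces and the resulting restriction on the structure group.
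\end{abstract}

\keywords{principal bundle, invariant connection, homogeneous space, ergodic
action, semisimple Lie group}

\maketitle

\section{Introduction}

The superrigidity theorems of Margulis \cite{Margulis} and Zimmer \cite{Zimmer}
leave few choices for the noncompact, semisimple structure group of a principal
bundle on which a higher-rank group acts ergodically. Compact structure groups
are more plentiful: Witte and Zimmer \cite[Cor.~2.4]{WZ} showed that all compact
Lie groups occur if the base may vary. Their main theorem restores rigidity when
the base is a fixed space of the following kind and the action preserves a
connection. Our purpose is to give a simpler proof of it.

\begin{defn}[{\cite[Defn.~1.6]{WZ}}]
Let $\Lambda$ be a lattice in a Lie group $H$, let $G$ be a subgroup of $H$, and
let $C$ be a compact subgroup of the centralizer of $G$. The space
$M=\Lambda\bs H/C$, on which $G$ acts by right translations, is a
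\emph{standard $G$-space}. A \emph{lift} of this action to a principal bundle
over $M$ is a smooth action, by bundle automorphisms, of a connected covering
group $G'$ of $G$ that induces the given action on $M$.
\end{defn}

The space $M$ is a manifold if $C$ acts freely on $\Lambda\bs H$, as it does when
$\Lambda$ is torsion free. Otherwise, smoothness of a bundle, lift or connection
over $M$ refers to its pullback to $\Lambda\bs H$.

Here is the central result, in abbreviated form.

\begin{introthm}[Witte--Zimmer]
Suppose
\begin{itemize}
\item $\Lambda$ is a lattice in a connected Lie group $H$ that acts faithfully on
$\Lambda\bs H$,
\item $G\subset H$ is connected and semisimple, has no compact factors, and is
ergodic on $\Lambda\bs H$, and
\item the action has a connection-preserving lift to a principal bundle over
$\Lambda\bs H$ with compact structure group.
\end{itemize}
Then each ergodic component of the lift is a homogeneous space $\Lambda'\bs H'$,
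where $H'$ is an extension of $H$ by a compact group, and $G'$ acts on it by
translations.
\end{introthm}

It follows that ergodic bundles with invariant connection over standard
$G$-spaces are standard (see Corollary~\ref{standard}). For semisimple $H$, this
restricts the structure group.

\begin{thm}[{Witte--Zimmer \cite[Thm.~3.13$'$]{WZ}}]\label{structure}
Suppose
\begin{itemize}
\item $G\subset H$ are connected, semisimple Lie groups with no compact factors,
\item $M=\Lambda\bs H/C$ is a standard $G$-space on which $G$ is ergodic,
\item $K$ is a connected, compact Lie group, and
\item the action has an ergodic, connection-preserving lift to a principal
$K$-bundle $P\to M$.
\end{itemize}
Then $K/F\cong\overline C\times Q$, where
\begin{itemize}
\item $F$ is a finite, central subgroup of $K$,
\item $\overline C$ is a quotient of $C^\circ$, and
\item $Q$ is a connected, compact Lie group that contains a dense homomorphic
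image of a finite-index subgroup $\Lambda_0$ of $\Lambda$.
\end{itemize}
\end{thm}

The proof of Theorem~\ref{homog} in \cite{WZ} is the only earlier one that we
know. It shows, by Borel density, that the curvature is invariant, and makes the
curvature constant by repeatedly shrinking the structure group. The Bianchi
identity and Whitehead's lemma then show that the $G'$-orbits are horizontal. A
second round of reductions gives ergodicity.

We use no curvature, cohomology or induction for this theorem. Instead of asking
whether the horizontal lifts of $\Lie h$ close up under brackets, we take
\emph{all} the $K$-invariant lifts that generate finite-dimensional
$\Lie g$-modules. These form a Lie algebra, and it contains the vector fields of
the $G'$-action, for formal reasons. The connection serves only to show that this
algebra maps onto $\Lie h$. A four-line lemma shows that the kernel commutes with
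$G'$, so it is finite dimensional. One orbit closure then gives the subbundle.

Several ingredients are borrowed. We retain from \cite{WZ} the use of an orbit
closure of the normal subgroup generated by $G'$, and the pullback from $M$ to
$\Lambda\bs H$. Lemma~\ref{finite} is a linear form of the recurrence argument in
Furstenberg's proof of Borel density \cite{Furstenberg}. Lemma~\ref{mautner} is an
easy case of the Mautner phenomenon \cite{Moore}. Passing to vectors that generate
finite-dimensional modules is a familiar device of representation theory.

One step of the original deduction of Theorem~\ref{structure} needs repair. It
takes $(H')^\circ$ to be isogenous to the product of $H$ with a compact group, and
this can fail if $\pi_1(H)$ is infinite (see Example~\ref{notisog}). We supply the
missing argument in Lemma~\ref{descent}. That lemma quotes two substantial
results, but it plays no part in Section~\ref{geom}, and it is not needed when
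$\pi_1(H)$ is finite or $K$ is semisimple. Statement numbers from \cite{WZ} refer
to the arXiv version.

\section{The measurable ingredients}

\begin{notation}
Groups act on the right, and $G$ is always a connected, semisimple Lie group with
no compact factors. A standard $G$-space carries the probability measure that
comes from Haar measure. A principal bundle over it, with compact structure group
$K$, carries the unique $K$-invariant lift of this measure. These measures have
full support. So an ergodic action has a dense orbit, and its continuous invariant
functions are constant.
\end{notation}

Call $Y\in\Lie g$ \emph{split} if $\ad Y$ is diagonalizable over $\R$. Such an
element is diagonalizable over $\R$ in every finite-dimensional representation of
$\Lie g$. The split elements span an ideal that meets every noncompact simple
factor, so they span $\Lie g$.

\begin{lem}\label{finite}
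Let $G$ act smoothly on a manifold $E$, preserving a probability measure of full
support. If a finite-dimensional space $U$ of smooth functions $E\to\R^d$ is
stable under differentiation by $\Lie g$, then $\Lie g$ annihilates $U$.
\end{lem}

\begin{proof}
It suffices to show that a split element $Y$ has no nonzero eigenvalue on $U$.
If $Yf=\lambda f$ with $\lambda\ne0$, then $f(x\exp tY)=e^{\lambda t}f(x)$. So the
sets $\{|f|>c\}$, for $c>0$, all have the same measure. Letting $c\to\infty$
shows that this measure is $0$. Hence $f=0$.
\end{proof}

\begin{lem}\label{mautner}
Let $G$ be a Lie subgroup of a Lie group $B$, and let $L$ be the connected
subgroup whose Lie algebra $\Lie l$ is generated by $[\Lie g,\Lie b]$.
\begin{enumerate}
\item $L$ contains $G$ and is normal in $B^\circ$.
\item Suppose $L$ is normal in $B$. Let $S$ be a closed subgroup of $B$, and let
$J=\overline{SL}$. If $S\bs J$ has a $J$-invariant probability measure, then $G$
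is ergodic on $S\bs J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Lie g=[\Lie g,\Lie g]\subset\Lie l$. By complete reducibility,
$\Lie b$ is the sum of $[\Lie g,\Lie b]$ and the centralizer of $\Lie g$. Both
summands normalize $\Lie l$.

(2) Let $v\in L^2(S\bs J)$ be fixed by $G$. Suppose $Y\in\Lie g$ is split and
$[Y,W]=\lambda W$, with $W\in\Lie b$ and $\lambda\neq0$. Since $g_t=\exp tY$ is
unitary and fixes $v$,
\[
\|\exp(W)v-v\|=\|g_t\exp(W)g_t^{-1}v-v\|=\|\exp(e^{\lambda t}W)v-v\|.
\]
Letting $\lambda t\to-\infty$, we see that $\exp W$ fixes $v$. The one-parameter
groups through these eigenvectors $W$ generate $L$, because the eigenvectors span
$[\Lie g,\Lie b]$. So $L$ fixes $v$.

As $L$ is normal, the space of $L$-fixed vectors is $J$-invariant. Convolution
with $C_c(J)$ therefore shows that continuous functions are dense in this space.
A continuous $L$-invariant function is constant, because $SL$ is dense in $J$.
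Hence $v$ is constant.
\end{proof}

\section{The geometric argument}\label{geom}

\begin{thm}[{\cite[Thm.~3.1]{WZ}}]\label{homog}
Suppose
\begin{itemize}
\item $\Lambda$ is a lattice in a connected Lie group $H$ that acts faithfully on
$X=\Lambda\bs H$,
\item $G$ is a connected, semisimple Lie subgroup of $H$ that has no compact
factors and is ergodic on $X$,
\item $E\to X$ is a smooth principal bundle for a compact Lie group $K$, and
\item the action of $G$ has a lift to $E$, by a cover $G'$, that preserves a
connection.
\end{itemize}
Then there are a closed subgroup $N$ of $K$, a $G'$-invariant principal
$N$-subbundle $E'$ of $E$, and a Lie group $H'$ of diffeomorphisms of $E'$, with
finitely many components, such that:
\begin{enumerate}
\item $H'$ is transitive on $E'$, and the stabilizer $\Lambda'$ of a point is a
lattice in $H'$;
\item $N$ is a normal subgroup of $H'$, and the action of $H'$ on $E'/N=X$ is
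given by a surjective homomorphism $\rho\colon H'\to H$ with kernel $N$;
\item $G'$ acts on $E'$ by elements of $H'$, and is ergodic on $E'$;
\item\label{commute} if $h\in H'$ and $\rho(h)$ centralizes $G$, then $h$
commutes with $G'$.
\end{enumerate}
Thus there are $G'$-equivariant diffeomorphisms $E'\cong\Lambda'\bs H'$ and
$X\cong\Lambda'\bs H'/N$.
\end{thm}

\begin{rem}
We have $E=E'K$. So if $G'$ is faithful on $E$, as is assumed in \cite{WZ}, then
it is a subgroup of $H'$. The translates $E'k$ are the ergodic components of $E$.
Conclusion~\eqref{commute} is added for use in Corollary~\ref{standard}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{homog}]
Replace $G'$ by its image in the diffeomorphism group of $E$, and regard $\Lie g'$
as a Lie algebra of vector fields on $E$. Regard $\Lie h$ as a Lie algebra of
vector fields on $X$. Fix $e\in E$ over a point whose $G$-orbit is dense.

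Let $\Lie a$ be the set of smooth, $K$-invariant vector fields $V$ on $E$ such that
\begin{itemize}
\item $V$ projects to an element $p(V)$ of $\Lie h$, and
\item $V$ lies in a finite-dimensional space of vector fields that is stable under
brackets with $\Lie g'$.
\end{itemize}
If $U_1$ and $U_2$ are such spaces, then so are $U_1+U_2$ and $[U_1,U_2]$. Thus
$\Lie a$ is a Lie algebra, it contains $\Lie g'$, and $p\colon\Lie a\to\Lie h$ is
a homomorphism. Let $\Lie z=\ker p$.

\step{1}{The map $p$ is onto, $[\Lie g',\Lie z]=0$, and $\dim\Lie a<\infty$.}
Let $\overline W$ be the horizontal lift of $W\in\Lie h$. For $Y\in\Lie g'$, the
field $[Y,\overline W]$ is horizontal, since the connection is invariant, and it
projects to $[p(Y),W]$. So the horizontal lifts form a finite-dimensional
$\Lie g'$-module. They therefore belong to $\Lie a$, and $p$ is onto.

The action of $K$ identifies vertical vector fields with functions $E\to\Lie k$.
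Since $G'$ commutes with $K$, bracketing with $Y\in\Lie g'$ corresponds to
differentiating along $Y$. Each $V\in\Lie z$ generates a finite-dimensional
$\Lie g'$-module of vertical fields, so Lemma~\ref{finite} gives $[\Lie g',V]=0$.
Hence $V$ is invariant under both $G'$ and $K$. As $eG'K$ is dense, $V$ is
determined by its value at $e$. So $\dim\Lie z\le\dim\Lie k$.

\step{2}{There are a connected Lie group $A\supset G'$ of bundle automorphisms of
$E$ and a surjective homomorphism $\rho\colon A\to H$, such that each $a\in A$
covers the translation by $\rho(a)$. If $\rho(a)$ centralizes $G$, then $a$
centralizes $G'$.}
Every $V\in\Lie a$ is complete, because $p(V)$ is complete and $E\to X$ is proper.
By Palais's theorem \cite[Ch.~IV]{Palais}, a finite-dimensional Lie algebra of
complete vector fields is the Lie algebra of a connected Lie group of
diffeomorphisms. Let $A$ be this group for $\Lie a$. It contains $G'$ and commutes
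with $K$. Each of its elements covers a translation, so, as $H$ is faithful on
$X$, we obtain $\rho$. Its derivative is $p$, so it is onto.

Suppose $\rho(a)$ centralizes $G$, and put $\alpha=\Ad a$. Then
$\alpha Y-Y\in\Lie z$ for all $Y\in\Lie g'$. The ideal $\Lie z=\alpha\Lie z$
commutes with $\Lie g'$, and hence also with $\alpha\Lie g'$. So, for
$Y_1,Y_2\in\Lie g'$,
\[
\alpha[Y_1,Y_2]=[\alpha Y_1,\alpha Y_2]=[Y_1,\alpha Y_2]=[Y_1,Y_2].
\]
Thus $\alpha$ fixes $[\Lie g',\Lie g']=\Lie g'$ pointwise.

\step{3}{Construction of $E'$ and $N$.}
The group $B=A\times K$ is transitive on $E$. Extend $\rho$ to $B$ by
$\rho(K)=1$, and let $S$ be the stabilizer of $e$ in $B$. The group $L$ that
Lemma~\ref{mautner} attaches to $G'\subset B$ is a normal subgroup of $A$, hence
of $B$. Put
\[
J=\overline{SL},\qquad E'=eJ,\qquad N=J\cap K .
\]
Then $E'=S\bs J$ is a closed, $G'$-invariant submanifold of $E=S\bs B$. Its image
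in $X$ is closed and contains a dense orbit, so it is all of $X$. Therefore
$JK=B$, and $\rho(J)=H$. If $j\in J$, $k\in K$ and $ejk\in E'$, then
$jk\in SJ=J$, so $k\in N$. Thus the fibers of the submersion $E'\to X$ are the
$N$-orbits, and $E'$ is a principal $N$-subbundle.

The group $J$ normalizes $N$ and preserves the measure on $X$, so it preserves the
$N$-invariant lift of that measure to $E'$. By Lemma~\ref{mautner}, $G'$ is
ergodic on $E'$.

\step{4}{Construction of $H'$.}
Let $H'$ be the quotient of $J$ that acts faithfully on $E'$. It contains $N$ as a
normal subgroup, and $\rho$ descends to it. Conclusion~\eqref{commute} follows
from Step~2, since $K$ commutes with $G'$.

Suppose $h\in H'$ and $\rho(h)=1$. Then $xh=x\,n(x)$ for a continuous function
$n\colon E'\to N$. Both $h$ and $N$ commute with $G'$, so $n$ is $G'$-invariant,
hence constant. Therefore $\ker\rho=N$. Since $N$ is compact and $H$ is connected,
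$H'$ has finitely many components. The stabilizer $\Lambda'$ of a point over the
identity coset meets $N$ trivially and is mapped into $\Lambda$, so it is
discrete. It is a lattice, because $E'$ has a finite $H'$-invariant measure.
\end{proof}

\begin{cor}[{\cite[Cor.~3.9]{WZ}}]\label{standard}
Let $H$, $\Lambda$, $G$ and $K$ be as in Theorem~\ref{homog}. Suppose
\begin{itemize}
\item $C$ is a compact subgroup of $H$ that centralizes $G$,
\item $P$ is a smooth principal $K$-bundle over $M=\Lambda\bs H/C$, and
\item the action of $G$ has an ergodic, connection-preserving lift to $P$, by a
cover $G'$.
\end{itemize}
Then there are a Lie group $H'$ with finitely many components, a lattice
$\Lambda'$ in $H'$, a homomorphism $G'\to H'$, a surjective homomorphism
$\rho\colon H'\to H$ with compact kernel, and a closed normal subgroup $C'$ of
$K'=\rho^{-1}(C)$, such that:
\begin{enumerate}
\item $G'$ centralizes $K'$ and is ergodic on $\Lambda'\bs H'$;
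\item $K'/C'\cong K$, and the principal bundle
$\Lambda'\bs H'/C'\to\Lambda'\bs H'/K'$ is $G'$-equivariantly isomorphic to
$P\to M$.
\end{enumerate}
If $C$ acts freely on $\Lambda\bs H$, the isomorphism is a diffeomorphism. If $G'$
is faithful on $P$, it embeds in $H'$.
\end{cor}

\begin{proof}
Pull $P$, its connection and the action of $G'$ back to $X=\Lambda\bs H$, and apply
Theorem~\ref{homog} to the resulting bundle $E\subset X\times P$. The projection
$\eta\colon E'\to P$ is proper, and commutes with $G'$ and $N$. The fibers of
$E'\to M$ are the orbits of the compact group $K'$, which commutes with $G'$ by
\ref{homog}\eqref{commute}.

For $k\in K'$ and $x\in E'$, there is a unique $\theta(k,x)\in K$ with
\[
\eta(xk)=\eta(x)\,\theta(k,x).
\]
As a function of $x$, this is continuous and $G'$-invariant, hence constant. So
$\theta$ is a continuous homomorphism $K'\to K$, and it extends the inclusion of
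$N$. Let $C'=\ker\theta$.

The $K$-translates of $\eta(E')$ are closed and $G'$-invariant, and they cover $P$.
One of them contains a dense orbit, so $\eta(E')=P$. Looking at a single fiber over
$M$, we conclude that $\theta$ is onto, and that the fibers of $\eta$ are the
$C'$-orbits. Thus $\eta$ induces a $G'$-equivariant isomorphism $E'/C'\to P$ of
principal $K$-bundles over $M$. If $C$ acts freely, this is a smooth map of smooth
principal bundles, so it is a diffeomorphism. The last assertion holds because
$\eta$ is onto.
\end{proof}

\section{The semisimple case}

\begin{notation}
In this section, $H$ is connected and semisimple, with no compact factors. We write
$\wt H$ for its universal cover, $\Pi$ for the kernel of $\wt H\to H$, and
$\wt\Lambda$ for the inverse image of $\Lambda$ in $\wt H$.
\end{notation}

In terms of $\wt\Lambda$, the structure group has an exact description.

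\begin{prop}\label{cover}
Under the hypotheses of Theorem~\ref{structure}, there is a homomorphism
$\sigma\colon\wt\Lambda\to K$ such that $N=\overline{\sigma(\wt\Lambda)}$ is normal
in $K$, and $K/N$ is a quotient of $C$.
\end{prop}

\begin{proof}
Dividing $H$ by the kernel of its action on $\Lambda\bs H$ does not change $M$,
$\wt H$ or $\wt\Lambda$, and it replaces $C$ by a quotient. So we may assume that
this action is faithful.

\step{1}{$G$ is ergodic on $\Lambda\bs H$.}
Let $L$ be as in Lemma~\ref{mautner}, for $G\subset H$, and let
$J=\overline{\Lambda L}$. Since $G$ has a dense orbit on $M$, some closed set $JhC$
is all of $H$. By the Borel density theorem \cite[Ch.~V]{Raghunathan}, every
$\Ad\Lambda$-invariant subspace of $\Lie h$ is an ideal, so $J^\circ$ is normal in
$H$. Countably many translates of the image of $C$ cover $H/J^\circ$. By Baire's
theorem this image is open, so $H/J^\circ$ is compact, and therefore trivial.
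Now apply Lemma~\ref{mautner}.

\step{2}{Construction of $\sigma$.}
We may now use Corollary~\ref{standard} and the notation of its proof. The
surjection $\theta\colon K'\to K$ extends the inclusion of $N$, and $K'/N\cong C$.
So $N$ is normal in $K$, and $K/N$ is a quotient of $C$.

By Levi's theorem, the surjection $\Lie h'\to\Lie h$ splits. This gives an action
of $\wt H$ on $E'$, by elements of $H'$, that covers its action on $\Lambda\bs H$.
A connected semisimple group with no compact factors has no nontrivial continuous
homomorphism to a compact Lie group. Since $\Aut(N)^\circ$ is compact, it follows
that $\wt H$ commutes with $N$, so $\Lie h'\cong\Lie h\oplus\Lie n$. For the same
reason, $\Lie g'$ lies in the first summand.

Thus $\wt H\times N$ is transitive on $E'$. The stabilizer of a point $x$ over the
identity coset is the graph of a homomorphism $\sigma\colon\wt\Lambda\to N$. Let
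$N_1$ be the closure of its image. Then $x(h,n)\mapsto N_1n$ is a well-defined,
continuous, $G'$-invariant map from $E'$ onto $N_1\bs N$. By ergodicity, $N_1=N$.
\end{proof}

It remains to pass from $\wt\Lambda$ to $\Lambda$. When $\sigma(\Pi)$ is infinite,
we use the following lemma. Its proof is the usual averaging over a fundamental
domain.

\begin{lem}\label{descent}
If some homomorphism $\varphi\colon\wt\Lambda\to\R$ is nonzero on $\Pi$, then a
finite-index subgroup of $\Lambda$ maps onto $\Z$.
\end{lem}

\begin{proof}
Let $Z$ be the center of $\wt H$, and let $\overline H=\wt H/Z$. The image of
$\Lambda$ in $\overline H$ is a lattice. It has a finite-index subgroup
$\Gamma=\Gamma_1\times\dots\times\Gamma_m$, where
$\overline H=H_1\times\dots\times H_m$ and $\Gamma_i$ is an irreducible lattice in
$H_i$ \cite[Ch.~V]{Raghunathan}. If some $H_i$ is $\PSL(2,\R)$, then $\Gamma_i$ is
virtually a nonabelian free group or a surface group, and the conclusion follows.

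Suppose no $H_i$ is $\PSL(2,\R)$. We show that $\varphi(\Pi)=0$. Since $Z$ is
central and $\R$ is divisible, we can extend $\varphi$ to $\wt\Lambda Z$, which
contains the inverse image $\wt\Gamma$ of $\Gamma$. We quote two facts.
\begin{enumerate}
\item[(a)] The group $\Gamma$ is finitely generated, and has a Borel fundamental
domain $D\subset\overline H$ such that $\int_D|\gamma(xg)|\,dx<\infty$ for every
$g\in\overline H$. Here $\gamma(h)\in\Gamma$ is defined by $h\in\gamma(h)D$, and
$|\cdot|$ is word length. For each $\Gamma_i$ this is due to Shalom (see
\cite[\S2]{Shalom1}, \cite[Thms.~3.6 and 3.7]{Shalom2} and \cite[\S1.3]{BFS}), and
it passes to products.
\item[(b)] There is a continuous $r\colon\wt H\to\R$ such that $r(gh)-r(g)-r(h)$
is bounded, and $r(zh)=\varphi(z)+r(h)$ for $z\in Z$. One takes a linear
combination of the homogeneous Guichardet--Wigner quasimorphisms of the simple
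factors with infinite center (see \cite{GW} and \cite[Prop.~7.8]{BIW}).
\end{enumerate}
The function $\psi=\varphi-r$ on $\wt\Gamma$ descends to $\Gamma$ and is additive
up to a bounded error. So $\psi(\gamma)=O(1+|\gamma|)$.

Lift $D$ to a Borel fundamental domain $\wt D$ for $\wt\Gamma$ in $\wt H$, and
define $f(\lambda x)=\varphi(\lambda)+r(x)$ for $\lambda\in\wt\Gamma$ and
$x\in\wt D$. For $g\in\wt H$, the function $c_g(h)=f(hg)-f(h)$ is well defined on
$\wt\Gamma\bs\wt H$. If $x\in\wt D$ and $xg\in\lambda\wt D$, then
\[
c_g(x)=\psi(\lambda)+r(xg)-r(x)+O(1)=\psi(\lambda)+r(g)+O(1).
\]
So $c_g$ is integrable, by (a). Since $c_{gg'}(h)=c_g(h)+c_{g'}(hg)$, the map
$g\mapsto\int c_g$ is a homomorphism $\wt H\to\R$. It vanishes, because $\wt H$ is
perfect. For $z\in Z$, the function $c_z$ is the constant $\varphi(z)$. Hence
$\varphi(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
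Take $N$ and $\sigma$ from Proposition~\ref{cover}. The group $\overline C=K/N$ is
connected, so it is a quotient of $C^\circ$. Choose a closed, connected, normal
subgroup $K_1$ of $K$ with $\Lie k=\Lie n\oplus\Lie k_1$, and let $R=K/K_1$. Then
$K\to\overline C\times R$ is onto, with finite kernel, and $\sigma$ induces a
homomorphism $\tau\colon\wt\Lambda\to R$ with dense image. In particular,
$\tau(\Pi)$ is central in $R$. Finite normal subgroups of $K$ are central. So it
suffices to map some $\Lambda_0$ densely into a quotient $Q$ of $R$ by a finite
group.

If $\tau(\Pi)$ is finite, take $Q=R/\tau(\Pi)$ and $\Lambda_0=\Lambda$.

Otherwise, let $R_1=R/Z(R)$ and $T=R/[R,R]$, and take $Q=R_1\times T$. The finitely
generated group $\Pi$ has infinite image in the torus $T$, so this image has an
element of infinite order. Some abstract homomorphism $T\to\R$ is nonzero on that
element. By Lemma~\ref{descent}, a finite-index subgroup $\Lambda_0$ of $\Lambda$
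maps onto $\Z$, and hence maps densely into $T$. Also, $\tau$ induces a
homomorphism $\Lambda_0\to R_1$, whose image is dense because $R_1$ is connected.
The closure of the image of $\Lambda_0$ in $R_1\times T$ projects onto both
factors. Since $R_1$ is perfect and $T$ is abelian, it is all of $Q$.
\end{proof}

We end with the example promised in the introduction.

\begin{eg}\label{notisog}
Let $G=H=\SL(2,\R)$, and let $\Lambda$ be a free subgroup of finite index in
$\SL(2,\Z)$. Then $\wt\Lambda\cong\Lambda\times\Pi$, so some homomorphism $\sigma$
from $\wt\Lambda$ to the circle group $\T$ is injective on $\Pi$. The quotient of
$\wt H\times\T$ by the graph of $\sigma$ is a flat circle bundle over
$\Lambda\bs H$. The group $G'=\wt H$ acts faithfully on it, preserves the flat
connection, and is ergodic by Lemma~\ref{mautner}. Here $H'$ is generated by
$\wt H$ and $\T$. Its commutator subgroup is $\wt H$, which has infinite center, so
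$H'$ is not isogenous to $H\times\T$.
\end{eg}

\end{document}
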